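\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{Remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\an}{{\rm an}}
\newcommand{\DD}{\mathbb D}
\newcommand{\HH}{\mathcal H}
\newcommand{\Spec}{{\rm Spec}\,}
\newcommand{\Ext}{{\rm Ext}}

\title[The K\"ahler seminorm and divisorial points]{The K\"ahler seminorm and divisorial points \\ in positive residue characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a complete algebraically closed non-archimedean field, and let $X$ be a smooth $k$-variety. Temkin's K\"ahler seminorm measures a differential form on $X$ at every point of the Berkovich space $X^\an$. This paper proves that the seminorm is determined by its values at divisorial points, in every dimension and every characteristic. For pluricanonical forms in residue characteristic zero, Temkin had deduced this from semistable reduction. No resolution of singularities is used here. Instead we attach to each point of $X^\an$ a canonical polydisc, which generalizes Dwork's generic disc. As consequences, the supremum of the seminorm is continuous in smooth proper families, and the log discrepancy of an arbitrary real valuation in characteristic $p$ is given by an explicit formula.
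\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field, complete for a non-trivial non-archimedean absolute value, with residue field $\widetilde k$. Let $X$ be a smooth $k$-variety of dimension $n$, and let $X^\an$ be its Berkovich analytification \cite{Be90}. A point $x \in X^\an$ consists of a point of the scheme $X$ together with an absolute value on its residue field $\kappa(x)$ which extends that of $k$. The completion of $\kappa(x)$ is denoted by $\HH(x)$. We call $x$ {\em divisorial} if the residue field of $\HH(x)$ has transcendence degree $n$ over $\widetilde k$.

A {\em pluriform of degree $d$} is a section of a sheaf $\Omega^{j_1}_X \otimes \cdots \otimes \Omega^{j_r}_X$ with $j_1 + \cdots + j_r = d$. The most familiar examples are the pluricanonical forms. By an {\em expression} for a pluriform $\alpha$ we mean a way of writing it, on some Zariski open set, as a finite sum of terms
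$$
a\,(df_1 \wedge \cdots \wedge df_{j_1}) \otimes \cdots \otimes (df_{d-j_r+1} \wedge \cdots \wedge df_d)
$$
with $a$ and the $f_i$ regular. The {\em size} of the expression at a point $x$ of its domain is the largest of the numbers $|(af_1 \cdots f_d)(x)|$.

\begin{defn} \label{seminorm_defn}
The {\em K\"ahler seminorm} $\|\alpha\|_x$ is the infimum of the sizes at $x$ of all expressions for $\alpha$ defined at $x$.
\end{defn}

This seminorm was introduced by Temkin \cite{Te}; see Remark \ref{comparison} for the comparison with his definition. The function $x \mapsto \|\alpha\|_x$ is visibly upper semicontinuous. It is usually not continuous: on the affine line, $\|dz\|_x$ is the radius of the point $x$.

A divisorial point $y$ comes from a component of the special fiber of a model of $X$, along which the model is generically smooth, and $\|\alpha\|_y$ records the order of $\alpha$ along that component. These orders are the data from which Kontsevich and Soibelman \cite{KS}, and later Musta\c{t}\u{a} and Nicaise \cite{MN}, built skeleta and weight functions. Definition \ref{seminorm_defn} makes no reference to models, and one has to ask whether it contains any further information. Upper semicontinuity leaves room for a point at which the seminorm is larger, by a fixed factor, than at all nearby divisorial points. The following result of \cite[\S 8.1]{Te} excludes this.

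\begin{theorem}[Temkin] \label{temkin}
Suppose that $\widetilde k$ has characteristic zero, and let $\alpha$ be a pluricanonical form. Then $\|\alpha\|_x = \limsup_{y \to x} \|\alpha\|_y$ for every $x \in X^\an$, where $y$ runs over the divisorial points.
\end{theorem}

The proof goes through semistable models. When $\widetilde k$ has positive characteristic, such models are not known to exist beyond dimension one, and \cite{Te} leaves that case open. Alterations are no substitute, since pull-back along a wildly ramified cover multiplies the seminorm by a different, which varies from point to point (cf.~\cite{CTT}).

Our main result removes the hypothesis on $\widetilde k$, and treats all pluriforms at once.

\begin{theorem} \label{main}
Let $U \subseteq X^\an$ be a strictly analytic domain, and let $x \in U$. There is a net of divisorial points $y_i \in U$ converging to $x$ such that
$$
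\lim_i \|\alpha\|_{y_i} = \|\alpha\|_x
$$
for every pluriform $\alpha$ defined at $x$. In particular, the supremum of $\|\alpha\|$ over $U$ equals its supremum over the divisorial points of $U$.
\end{theorem}

The proof has two parts. The first is a structure theorem for a single point of $X^\an$. Choose a spherically complete extension $L$ of $\HH(x)$ with $|L^\times| = \mathbb R_{>0}$. Let $a \in X(L)$ be the resulting point, and let $\Sigma_x$ be the fiber of $X_L^\an \to X^\an$ over $x$. Write $\DD^m$ for the open unit polydisc of dimension $m$ over $L$. For a pluriform $\beta$ on $\DD^m$, write $|\beta(0)|$ for the largest absolute value of its coefficients at the origin.

\begin{theorem} \label{polydisc}
There are an integer $m \leq n$ and a morphism $g: \DD^m \to X^\an_L$, with $g(0) = a$ and with image in $\Sigma_x$, such that:
\begin{enumerate}
\item[(a)] $\|\alpha\|_x = |(g^*\alpha)(0)|$ for every pluriform $\alpha$ defined at $x$;
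\item[(b)] every morphism $h: \DD^r \to X_L^\an$ with $h(0) = a$ and with image in $\Sigma_x$ is of the form $g \circ u$ for a unique $u: \DD^r \to \DD^m$ with $u(0) = 0$;
\item[(c)] $g$ is injective on points with values in any complete extension of $L$, and its differential is everywhere injective.
\end{enumerate}
\end{theorem}

By (b), the morphism $g$ is unique up to an automorphism of $\DD^m$. We call it the {\em generic polydisc} at $x$, since for the affine line it is the generic disc of Dwork and Robba \cite{DR}. The second part of the proof shrinks the generic polydisc slightly and moves it to a closed polydisc defined over $k$. The Gauss point of the latter gives the required divisorial point.

\medskip

We give two applications. Both exploit the fact that a supremum of $\|\alpha\|$ can now be bounded from above by exhibiting expressions, and from below by exhibiting polydiscs. For the first, let $S$ be a $k$-scheme of finite type, let $Y \to S$ be smooth and proper, and let $\alpha$ be a relative pluriform on $Y$. For $s \in S^\an$ let $k_s$ be the completed algebraic closure of $\HH(s)$, put $Y_s = Y \times_S \Spec k_s$, and set
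$$
N_\alpha(s) = \max_{x \in Y_s^\an} \|\alpha\|_x .
$$

\begin{theorem} \label{continuity}
The function $N_\alpha$ is continuous on $S^\an$.
\end{theorem}

Thus, for example, the Hodge bundle of any family of Calabi--Yau varieties over $\mathbb C_p$ carries a canonical continuous metric.

For the second application, let $Z$ be a smooth variety of dimension $n$ over an algebraically closed field $k_0$ of any characteristic. Let ${\rm Val}_Z$ be the space of non-trivial real valuations of $k_0(Z)/k_0$ having a center on $Z$, with the topology of pointwise convergence. For $v \in {\rm Val}_Z$, choose a generator $\omega$ of $\Omega^n_Z$ at the center of $v$ and put
\begin{equation} \label{A_formula}
A_Z(v) = \sup_{t} \; v\Big( \omega \Big/ \frac{dt_1}{t_1} \wedge \cdots \wedge \frac{dt_n}{t_n} \Big),
\end{equation}
where $t = (t_1, \dots, t_n)$ runs over the separating transcendence bases of $k_0(Z)$.

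\begin{theorem} \label{discrepancy}
On divisorial valuations, $A_Z$ is the usual log discrepancy. It is the largest lower semicontinuous function ${\rm Val}_Z \to \mathbb R \cup \{+\infty\}$ with this property.
\end{theorem}

In characteristic zero this largest extension is the function of Jonsson and Musta\c{t}\u{a} \cite{JM}, which they construct from log resolutions. In characteristic $p$, Canton \cite{Ca} has defined an extension by means of the Frobenius map.

\medskip

The paper is arranged as follows. Section \ref{prelim} describes the seminorm in terms of bounded derivations. Section \ref{polydisc_section} proves Theorem \ref{polydisc}. Section \ref{descent} explains how to descend polydiscs to the ground field, and section \ref{main_section} completes the proof of Theorem \ref{main}. The applications occupy sections \ref{continuity_section} and \ref{discrepancy_section}.

\medskip

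It may help to see where the difficulty lies. In residue characteristic zero, a derivation $\xi$ of $\HH(x)$ of norm one can be integrated on the whole open unit disc by the series $\exp(T\xi)$. In mixed characteristic this series is only guaranteed to converge for $|T| < |p|^{1/(p-1)}$, and in characteristic $p$ it does not exist. At Abhyankar points one can appeal to local uniformization \cite{KK}, but at general points one cannot. We integrate $\xi$ one order at a time. The obstructions are controlled by the theorem of Gabber and Ramero \cite{GR} on the cotangent complex of a valuation ring, and they vanish because $L$ is spherically complete. The idea of using that theorem in place of resolution of singularities is not new: see the work of Huber--Kelly \cite{HK} on differential forms, and of Kelly--Morrow \cite{KM} and Kerz--Strunk--Tamme \cite{KST} in $K$-theory.

\medskip

Finally, we say what is not proved here. In residue characteristic zero, Temkin also shows that the locus where $\|\alpha\|$ is maximal is piecewise linear, for $X$ proper and $\alpha$ a non-zero pluricanonical form. Theorem \ref{main} identifies this locus, in any characteristic, with the set of limits of maximizing nets of divisorial points. It does not show that the locus contains a divisorial point, or that it is piecewise linear. Also, over a ground field which is not algebraically closed, our results concern the seminorm obtained after passing to the completed algebraic closure, which Temkin calls the {\em geometric} K\"ahler seminorm.

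\section{Bounded derivations and other preliminaries} \label{prelim}

\subsection{Basic notation}

All valued fields have real-valued absolute values, and all seminorms are ultrametric. The valuation ring of a valued field $F$ is denoted by $F^\circ$. The norm of a tuple or a matrix is the maximum of the norms of its entries.

For $F$ complete and $T = (T_1, \dots, T_r)$, let $F\langle T \rangle$ be the Tate algebra, and let $F[[T]]_b$ be the ring of power series with bounded coefficients. Both carry the Gauss norm $\|\cdot\|$, for which the operators $\partial/\partial T_i$ have norm at most one. If $\Spec A \subseteq X$ is open and $g$ is a $k$-algebra map from $A$ to one of these rings, then $g^*\alpha$ is obtained by substituting $\sum_i (\partial g(f)/\partial T_i)\,dT_i$ for $df$. We write $\|g^*\alpha\|$ for the largest Gauss norm of its coefficients in the standard basis formed from the $dT_i$.

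Nothing in this section requires $k$ to be algebraically closed or non-trivially valued.

\subsection{Seminormed spaces} \label{linear_algebra}

Let $L$ be spherically complete with $|L^\times| = \mathbb R_{>0}$, and let $\kappa \subseteq L$ be a subfield. Tensor products of seminormed spaces carry the usual tensor product seminorm, and exterior powers carry the quotient seminorm. We use two standard facts.

\begin{enumerate}
\item[(i)] If $V$ is a seminormed $\kappa$-vector space and $v \in V$, there is a $\kappa$-linear map $\lambda: V \to L$ of norm at most one with $|\lambda(v)| = \|v\|$ (Ingleton \cite{In}). Since $\lambda$ extends to $L \otimes_\kappa V$ with norm at most one, the map $V \to L \otimes_\kappa V$ preserves seminorms.
\item[(ii)] Every finite-dimensional normed $L$-vector space has an orthonormal basis (\cite[2.4.4]{BGR}).
\end{enumerate}

\subsection{An alternative description of the seminorm}

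Fix $x \in X^\an$ and put $\kappa = \kappa(x)$. If $M$ is a valued extension of $\kappa$, the norm of a $k$-derivation $\xi: \kappa \to M$ is
$$
\|\xi\| = \sup_{f \in \kappa^\times} |\xi f|/|f|,
$$
and $\xi$ is {\em bounded} if this is finite. Such a derivation is a tangent vector to $X$ at an $M$-valued point. So a pluriform of degree $d$ can be evaluated on $d$ derivations, wedge products being evaluated as determinants. Evaluating an expression term by term gives
\begin{equation} \label{easy}
|\alpha(\eta_1, \dots, \eta_d)| \leq \|\alpha\|_x \qquad \mbox{whenever } \|\eta_1\|, \dots, \|\eta_d\| \leq 1.
\end{equation}

Now take $L \supseteq \kappa$ as in subsection \ref{linear_algebra}. The bounded $k$-derivations $\kappa \to L$ form a normed $L$-vector space $D_x$, of some dimension $m \leq n$. Fix an orthonormal basis $\xi_1, \dots, \xi_m$ of $D_x$.

\begin{lemma} \label{duality}
For every pluriform $\alpha$ of degree $d$ defined at $x$,
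$$
\|\alpha\|_x = \max_{1 \leq i_1, \dots, i_d \leq m} |\alpha(\xi_{i_1}, \dots, \xi_{i_d})|,
$$
an empty maximum being zero.
\end{lemma}

\begin{proof}
Let $\mathcal O$ be the local ring of $X$ at the scheme point underlying $x$. Let $V = \Omega^1_X \otimes \kappa$, with the seminorm of Definition \ref{seminorm_defn}. Write $E(V) = \bigwedge^{j_1} V \otimes \cdots \otimes \bigwedge^{j_r} V$ for the space containing the value of $\alpha$. A term whose coefficient vanishes at $x$ has size zero. It follows that $\|\alpha\|_x$ is the seminorm of this value in $E(V)$.

A $\kappa$-linear map $V \to L$ of norm at most $c$ is the same as a $k$-derivation $\xi: \mathcal O \to L$ with $|\xi f| \leq c|f(x)|$ for all $f$. Such a derivation kills the maximal ideal of $\mathcal O$. Hence $D_x$ is the normed dual of $V_L = L \otimes_\kappa V$. By fact (ii), applied to the quotient of $V_L$ by its vectors of seminorm zero, the map
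$$
(\xi_1, \dots, \xi_m): V_L \to L^m
$$
is surjective and preserves seminorms. The same is then true of $E(V_L) \to E(L^m)$, and the standard basis of $E(L^m)$ is orthonormal. By fact (i), the map $E(V) \to L \otimes_\kappa E(V) = E(V_L)$ preserves seminorms as well.
\end{proof}

\begin{Remark} \label{comparison}
Temkin works with the largest seminorm on $\Omega^1_{\HH(x)/k}$ for which $\|df\| \leq |f|$. A bounded derivation $\kappa \to L$ extends uniquely to a bounded derivation of $\HH(x)$, of the same norm. So his seminorm also has dual $D_x$, and it agrees with ours.
\end{Remark}

\subsection{A Schwarz lemma}

\begin{lemma} \label{schwarz}
Let $\Spec A \subseteq X$ be open, let $g: A \to k\langle T_1, \dots, T_r \rangle$ be a $k$-algebra map, and let $y \in X^\an$ be the point given by $|f(y)| = \|g(f)\|$. Then $\|g^*\alpha\| \leq \|\alpha\|_y$ for every pluriform $\alpha$ on $\Spec A$.
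\end{lemma}

\begin{proof}
We have $\|\partial g(f)/\partial T_i\| \leq |f(y)|$ for $f \in A$. By the quotient rule, the maps $f \mapsto \partial g(f)/\partial T_i$ induce derivations of norm at most one from $\kappa(y)$ to the fraction field of $k\langle T \rangle$. Now apply (\ref{easy}).
\end{proof}

\section{Definition and properties of the generic polydisc} \label{polydisc_section}

We keep the notation $x$, $\kappa$, $L$, $D_x$ and $\xi_1, \dots, \xi_m$. From now on the hypotheses on $k$ made in the introduction are in force.

\subsection{The theorem of Gabber and Ramero}

The following is the one deep result which we use. The first assertion is contained in \cite[Theorem 6.5.8]{GR}, and the second is \cite[Theorem 6.5.20]{GR}.

\begin{theorem}[Gabber--Ramero] \label{GR}
Let $K/k$ be an extension of valued fields, with $k$ algebraically closed. Then the cotangent complex $\mathbb L_{K^\circ/k^\circ}$ has no homology in positive degrees, and $\Omega^1_{K^\circ/k^\circ}$ is a torsion-free $K^\circ$-module.
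\end{theorem}

The module $\Omega^1_{K^\circ/k^\circ}$ need not be finitely generated or projective, so we cannot simply invoke formal smoothness. The next lemma takes its place.

\subsection{A vanishing lemma}

\begin{lemma} \label{ext}
If $N$ is a torsion-free $\kappa^\circ$-module of finite rank, then $\Ext^1_{\kappa^\circ}(N, L^\circ) = 0$.
\end{lemma}

This is a classical property of maximal valuation rings (cf.~\cite{Ka}). We include the short argument.

\begin{proof}
Intersecting $N$ with a complete flag of $N \otimes \kappa$ reduces us to the case $0 \neq N \subseteq \kappa$. Then $N = \bigcup_{i \geq 1} c_i^{-1}\kappa^\circ$, for elements $c_i \in \kappa^\times$ with $|c_1| \geq |c_2| \geq \cdots$. The modules in this union are free, so
$$
\Ext^1_{\kappa^\circ}(N, L^\circ) = {\varprojlim_i}^1 \, c_iL^\circ.
$$
Thus, given $b_i \in c_iL^\circ$, we must find $e_i \in c_iL^\circ$ with $e_i - e_{i+1} = b_i$. The balls $b_1 + \cdots + b_{i-1} + c_iL^\circ$ are nested. Since $L$ is spherically complete, they have a common point $e$. Take $e_i = e - (b_1 + \cdots + b_{i-1})$.
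\end{proof}

\subsection{Integration of bounded derivations}

\begin{prop} \label{integration}
There is a $k$-algebra map $g: \kappa \to L[[T_1, \dots, T_m]]_b$ such that, for all $f \in \kappa$,
\begin{equation} \label{g_properties}
g(f) \equiv f + \sum_{i=1}^m (\xi_i f)\,T_i \mod (T)^2, \qquad \|g(f)\| = |f|.
\end{equation}
\end{prop}

\begin{proof}
Put $R_j = L^\circ[[T]]/(T)^j$. Since $\|\xi_i\| \leq 1$, the formula $f \mapsto f + \sum_i (\xi_i f)T_i$ defines a $k^\circ$-algebra map $g_2: \kappa^\circ \to R_2$.

Suppose that $g_2$ has been lifted to $g_j: \kappa^\circ \to R_j$. The kernel $I_j$ of $R_{j+1} \to R_j$ has square zero. It is a free $L^\circ$-module of finite rank, on which $\kappa^\circ$ acts through its inclusion in $L^\circ$. The obstruction to lifting $g_j$ to a $k^\circ$-algebra map into $R_{j+1}$ lies in $\Ext^1_{\kappa^\circ}(\mathbb L_{\kappa^\circ/k^\circ}, I_j)$, by \cite[III.2.2]{Il}. By Theorem \ref{GR} this group is
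$$
\Ext^1_{\kappa^\circ}(\Omega^1_{\kappa^\circ/k^\circ}, I_j),
$$
and $\Omega^1_{\kappa^\circ/k^\circ}$ is torsion-free, of rank $\dim_\kappa \Omega^1_{\kappa/k} \leq n$. So the group vanishes by Lemma \ref{ext}.

In the limit we obtain $\kappa^\circ \to L^\circ[[T]]$. Since $\kappa = k \otimes_{k^\circ} \kappa^\circ$, this extends to a $k$-algebra map $g: \kappa \to L[[T]]_b$ satisfying the congruence in (\ref{g_properties}). If $c \in k^\times$ and $|c| \geq |f|$, then $f/c \in \kappa^\circ$, and hence $\|g(f)\| \leq |c|$. The group $|k^\times|$ is dense in $\mathbb R_{>0}$, so $\|g(f)\| \leq |f|$. The constant term gives the opposite inequality.
\end{proof}

The map $g$ defines a morphism $\DD^m \to X^\an_L$, which we denote by the same letter. For $f \in \kappa^\times$ we have $|g(f) - f| < |f|$ at every point of $\DD^m$. Thus $g(0) = a$, and the image lies in $\Sigma_x$. Part (a) of Theorem \ref{polydisc} follows from Lemma \ref{duality}.

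\begin{Remark}
Proposition \ref{integration} fails over general ground fields. Take $k = \mathbb F_p(\!(\varpi)\!)$ and $\kappa = k(z)$. Put $u = z^p - \varpi$, and give $k(u)$ the Gauss norm with $|u| = |\varpi|^2$. This norm extends uniquely to $\kappa$, and $1, z, \dots, z^{p-1}$ is an orthogonal basis over $k(u)$. So $z\,d/dz$ has norm one. But $|z - \varpi^{1/p}| = |\varpi|^{2/p} < |z|$ throughout $\Sigma_x$, and hence no disc in $\Sigma_x$ has this tangent vector.
\end{Remark}

\subsection{Proof of Theorem \ref{polydisc} (b)}

Let $h$ be as in the statement, and let $S = (S_1, \dots, S_r)$ be the coordinates on $\DD^r$. For any $f$ regular near $x$, the function $h^*f$ has constant absolute value $|f(x)|$. So $h$ is given by a $k$-algebra map $h: \kappa \to L[[S]]_b$ with $h(f)(0) = f$ and $\|h(f)\| = |f|$. We must find a unique tuple $u \in L^\circ[[S]]^m$, without constant terms, such that $h(f) = g(f)(u)$ for all $f$.

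Suppose that $u$ satisfies this modulo $(S)^j$; for $j = 1$ we start with $u = 0$. Let $S^I$ be a monomial of degree $j$, and let $\eta_I(f)$ be its coefficient in $h(f) - g(f)(u)$. Since the two homomorphisms agree modulo $(S)^j$, the map $\eta_I$ is a $k$-derivation. Its norm is at most one. Hence $\eta_I = \sum_i c_{i,I}\,\xi_i$ for unique elements $c_{i,I} \in L^\circ$.

Adding $\sum_I c_{i,I}S^I$ to $u_i$ produces a solution modulo $(S)^{j+1}$, and no other change of the terms of degree $j$ does so. Existence and uniqueness follow by induction. \qed

\subsection{Proof of Theorem \ref{polydisc} (c)}

We may assume $m > 0$. For $f \in \kappa^\times$ put $\nu(f) = (\xi_1f/f, \dots, \xi_mf/f) \in (L^\circ)^m$. The orthonormality of the $\xi_i$ means that
\begin{equation} \label{orthonormal}
\sup_f |\nu(f) \cdot c| = \|c\| \qquad (c \in L^m).
\end{equation}
In particular the $\nu(f)$ span $L^m$. So the supremum $\delta$ of the numbers $|\det(\nu(f_1), \dots, \nu(f_m))|$ is positive.

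Fix $0 < \rho < \theta < 1$, and choose $f_1, \dots, f_m$ such that the matrix $M$ with rows $\nu(f_j)$ has $|\det M| \geq \theta\delta$. By Cramer's rule, every $\nu(f)$ is a linear combination of these rows with coefficients of absolute value at most $\theta^{-1}$. Then (\ref{orthonormal}) gives $\|M^{-1}\| \leq \theta^{-1}$.

The series $\Phi_j = g(f_j)/f_j$ lie in $L^\circ[[T]]$, and the linear part of $\Phi = (\Phi_1, \dots, \Phi_m)$ is $M$. Let $\tau \neq \tau'$ be points of norm at most $\rho$, with coordinates in a complete extension of $L$. Then
$$
\|\Phi(\tau) - \Phi(\tau') - M(\tau - \tau')\| \leq \rho\|\tau - \tau'\| < \|M(\tau - \tau')\|,
$$
so $\Phi(\tau) \neq \Phi(\tau')$. Likewise the Jacobian matrix of $\Phi$ at $\tau$ differs from $M$ by a matrix of norm at most $\rho$, and so is invertible. Since $\Phi$ factors through $g$, and $\rho < 1$ was arbitrary, part (c) follows. \qed

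\section{Descent of polydiscs} \label{descent}

\subsection{Newton's lemma} \label{newton_subsection}

Locally for the Zariski topology, a smooth algebra of relative dimension $n$ over a ring $F$ has a {\em standard presentation}
\begin{equation} \label{standard}
A = F[Y_1, \dots, Y_N]/(P_1, \dots, P_{N-n}), \qquad Q\det J = 1 + \sum_i G_iP_i.
\end{equation}
Here $J$ is the square matrix $(\partial P_i/\partial Y_{n+j})$, and $Q, G_i \in F[Y]$. The algebra $A$ is then \'etale over $F[Y_1, \dots, Y_n]$. A localization $A[1/f]$ again has a standard presentation.

We need the following elementary form of the approximation theorem of \cite{El}, with its uniformity made explicit.

\begin{lemma} \label{newton}
Let $N, e$ be integers, and let $B \geq 1$. There exist $\eta_0 > 0$ and $C \geq 1$, with $C\eta_0 \leq 1$, having the following property.

Let $F$ be a complete valued field, and consider a presentation (\ref{standard}) in which $P_i$, $Q$, $G_i$ have degree at most $e$ and coefficients bounded by $B$. Let $y \in F\langle T \rangle^N$ satisfy $\|y\| \leq B$ and $\|P(y)\| \leq \eta \leq \eta_0$. Then there is $y' \in F\langle T \rangle^N$ with
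$$
P(y') = 0, \qquad \|y' - y\| \leq C\eta, \qquad y'_i = y_i \ \mbox{ for } i \leq n.
$$
\end{lemma}

\begin{proof}
For $\eta_0$ small we have $\|Q(y)\det J(y) - 1\| < 1$. So $J(y)$ is invertible, and by Cramer's rule the norm of its inverse is bounded in terms of $N, e, B$. For $w \in F\langle T \rangle^{N-n}$, write
$$
P(y + (0,w)) = P(y) + J(y)w + H(w),
$$
where $H$ has no terms of degree less than two. Choose $C \geq 1$, depending only on $N, e, B$, which bounds $J(y)^{-1}$ and the coefficients of $H$. Decrease $\eta_0$ so that $C^3\eta_0 < 1$. Then $w \mapsto -J(y)^{-1}(P(y) + H(w))$ is a contraction of the ball $\|w\| \leq C\eta$. Its fixed point gives $y'$.
\end{proof}

Every function $f$ and every pluriform $\alpha$ on $\Spec A$ lifts to affine $N$-space. When lifts have been fixed, $f(y)$ and $y^*\alpha$ make sense for all $y \in F\langle T \rangle^N$. They are polynomials in the $y_i$ and their first derivatives. Hence they are Lipschitz functions of $y$ on the ball $\|y\| \leq B$. The Lipschitz constants depend only on $B$ and on bounds for the degrees and coefficients of the lifts.

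\subsection{Descent to the ground field}

\begin{prop} \label{descent_prop}
Let $A$ be a $k$-algebra with a standard presentation, and let $g: A \to L\langle T_1, \dots, T_n \rangle$ be a $k$-algebra map. Suppose given finitely many functions $f_i \in A$, pluriforms $\alpha_j$, and real numbers $c_j \geq 0$, with
$$
\|g(f_i)\| \leq 1, \qquad \|g^*\alpha_j\| > c_j.
$$
Then there is a $k$-algebra map $g': A \to k\langle T_1, \dots, T_n \rangle$ which satisfies the same inequalities, and for which the point $f \mapsto \|g'(f)\|$ is divisorial.
\end{prop}

\begin{proof}
Choose $B \in |k^\times|$, with $B \geq 1$, which bounds $\|g(Y)\|$ and the coefficients of the presentation. Choose $c'_j \in |k^\times|$ with $c_j < c'_j \leq \|g^*\alpha_j\|$. Then choose $\eta \in |k^\times|$, with $\eta \leq \eta_0$, so small that the following holds on the ball $\|y\| \leq B$: a change of $y$ by at most $C\eta$ changes each $f_i(y)$ by at most $1$, and each $y^*\alpha_j$ by less than $c'_j$.

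Truncating the series $g(Y_i)$ in a sufficiently high degree $D$ gives a tuple of polynomials $y \in L[T]^N$ with
\begin{equation} \label{conditions}
\|y\| \leq B, \qquad \|P(y)\| \leq \eta, \qquad \|f_i(y)\| \leq 1, \qquad \|y^*\alpha_j\| \geq c'_j.
\end{equation}
For each $j$, single out one scalar coefficient of $y^*\alpha_j$ of absolute value at least $c'_j$, and strengthen the last inequality by imposing it on that coefficient. Now regard the coefficients of a tuple $y$ of degree at most $D$ as unknowns. The resulting conditions define a strictly $k$-affinoid domain in an affine space. This domain has an $L$-point, so its affinoid algebra is non-zero. By the affinoid Nullstellensatz it has a $k$-point. We may therefore assume that $y \in k[T]^N$.

Replace $y_i$ by $y_i + \lambda T_i$ for $i \leq n$, where $\lambda \in k$. For $\lambda$ small, this preserves (\ref{conditions}). For all but finitely many $\lambda$, the Jacobian determinant of $y_1, \dots, y_n$ at the origin becomes non-zero. So we may also assume that $y_1, \dots, y_n$ are algebraically independent.

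Lemma \ref{newton} now gives a solution $y'$ of $P = 0$, and hence a map $g'$. By the choice of $\eta$, we have $\|g'(f_i)\| \leq 1$ and $\|g'^*\alpha_j\| \geq c'_j$. The field attached to the point $f \mapsto \|g'(f)\|$ contains $k(y_1, \dots, y_n)$, with the Gauss norm. This is a subfield of finite index in $k(T)$, so its residue field has transcendence degree $n$ over $\widetilde k$.
\end{proof}

\section{Proof of the main theorem} \label{main_section}

\subsection{Polydiscs over the ground field}

The results of the last two sections combine as follows.

\begin{prop} \label{combined}
Let $\Spec A \subseteq X$ be open and have a standard presentation. Let $x \in (\Spec A)^\an$. Suppose given finitely many $f_i \in A$, pluriforms $\alpha_j$ on $\Spec A$, and numbers $c_j \geq 0$, with $|f_i(x)| \leq 1$ and $\|\alpha_j\|_x > c_j$. Then there is a $k$-algebra map $g': A \to k\langle T_1, \dots, T_n \rangle$ with
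$$
\|g'(f_i)\| \leq 1, \qquad \|g'^*\alpha_j\| > c_j,
$$
for which the point $f \mapsto \|g'(f)\|$ is divisorial.
\end{prop}

\begin{proof}
Let $g$ be as in Proposition \ref{integration}. For $\pi \in k$ with $0 < |\pi| < 1$, define
$$
g_\pi: A \to L\langle T_1, \dots, T_m \rangle \subseteq L\langle T_1, \dots, T_n \rangle, \qquad g_\pi(f) = g(f(x))(\pi T).
$$
We have $\|g_\pi(f_i)\| \leq 1$. Let $d_j$ be the degree of $\alpha_j$. The constant terms of $g_\pi^*\alpha_j$, together with Lemma \ref{duality}, give
$$
\|g_\pi^*\alpha_j\| \geq |\pi|^{d_j}\|\alpha_j\|_x.
$$
This exceeds $c_j$ when $|\pi|$ is close enough to $1$. Apply Proposition \ref{descent_prop} to $g_\pi$.
\end{proof}

\subsection{End of the proof}

Let $\mathcal N$ be an open neighborhood of $x$, let $\alpha_1, \dots, \alpha_l$ be pluriforms defined at $x$, and let $\varepsilon > 0$. To prove Theorem \ref{main}, it suffices to find a divisorial point $y \in U \cap \mathcal N$ with
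\begin{equation} \label{goal}
\|\alpha_j\|_x - \varepsilon < \|\alpha_j\|_y < \|\alpha_j\|_x + \varepsilon \qquad (1 \leq j \leq l).
\end{equation}
By upper semicontinuity, we may shrink $\mathcal N$ so that the upper bounds hold throughout $\mathcal N$.

Choose an open set $\Spec A$, containing $x$ and having a standard presentation, on which the $\alpha_j$ are defined. The set $U \cap \mathcal N \cap (\Spec A)^\an$ is a strictly analytic domain, so it contains a strictly affinoid domain $V$ with $x \in V$. For suitable $b \in k^\times$, the domain $V$ lies in the affinoid $W = \{|Y_i| \leq |b|\}$.

By the Gerritzen--Grauert theorem (\cite[7.3.5]{BGR}), $V$ is a finite union of rational domains of $W$. One of these, say $\{|h_i| \leq |h_0|\}$, contains $x$. We may take $h_i \in A$, because $A$ is dense in $\mathcal O(W)$. Replace $A$ by $A[1/h_0]$, and let the $f_i$ be the functions $h_i/h_0$ and $Y_i/b$. Then
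$$
x \in \{ y \in (\Spec A)^\an : |f_i(y)| \leq 1 \mbox{ for all } i \} \subseteq U \cap \mathcal N.
$$

The lower bound in (\ref{goal}) is automatic for those $j$ with $\|\alpha_j\|_x < \varepsilon$. For the others put $c_j = \|\alpha_j\|_x - \varepsilon$, and apply Proposition \ref{combined}. The resulting divisorial point $y$ lies in $U \cap \mathcal N$. By Lemma \ref{schwarz}, it satisfies $\|\alpha_j\|_y \geq \|g'^*\alpha_j\| > c_j$. This proves Theorem \ref{main}. \qed

\section{Continuity in families} \label{continuity_section}

We use the notation of Theorem \ref{continuity}. The maximum defining $N_\alpha(s)$ exists, since $Y_s^\an$ is compact and $\|\alpha\|$ is upper semicontinuous; it is zero if the fiber is empty.

\subsection{Adjoining algebraic constants} \label{constants}

Fix $s \in S^\an$, and let $\overline\kappa$ be the algebraic closure of $\kappa(s)$ in $k_s$. It is dense in $k_s$.

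Let $\kappa' \subseteq \overline\kappa$ be a finite extension of $\kappa(s)$. Shrink $S$ for the Zariski topology, and successively adjoin roots of monic lifts of minimal polynomials. This gives a finite flat morphism $S' \to S$ and a point $s'$ over $s$ with $\kappa(s') = \kappa'$. The map $S'^{\an} \to S^\an$ is open (\cite[3.2.7]{Be93}), and $N_\alpha$ pulls back to the corresponding function on $S'^{\an}$. So an inequality for $N_\alpha$ which holds near $s'$ also holds near $s$.

In proving such an inequality, we may therefore assume that any given finite subset of $\overline\kappa$ consists of values at $s$ of regular functions on $S$. We take $S$ affine. We cover $Y$ by charts $\Spec A$ with standard presentations over $\mathcal O(S)$, and put $A_s = A \otimes_{\mathcal O(S)} k_s$.

\subsection{Upper semicontinuity}

Suppose $N_\alpha(s) < c$, and let $x \in Y_s^\an$ lie in the chart $\Spec A_s$. There is an expression for $\alpha$ of size less than $c$ at $x$. By the quotient rule, we may assume that the functions which are differentiated in it belong to $A_s$.

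Approximate these functions, and the numerators and denominators of the coefficients, by elements of $A \otimes \overline\kappa$. This changes $\alpha$ by a pluriform whose coefficients, in the basis formed from $dY_1, \dots, dY_n$, are as small as we please at $x$. Adding these error terms back, we obtain an expression for $\alpha$ which is defined over $\overline\kappa$ and has size less than $c$ at $x$.

By compactness, finitely many such expressions suffice for all $x \in Y_s^\an$. By subsection \ref{constants}, we may lift their terms to open subsets of $Y$. Each lifted sum differs from $\alpha$ by a relative pluriform whose coefficients vanish on the fiber over $s$. We again add the difference back, which does not affect the size on that fiber.

We now have finitely many expressions for the relative pluriform $\alpha$. The set of points of $Y^\an$ at which one of them has size less than $c$ is open, and it contains the fiber over $s$. Since $Y^\an \to S^\an$ is proper, it contains the fibers over a neighborhood of $s$. On this neighborhood $N_\alpha < c$.

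\subsection{Lower semicontinuity}

Suppose $N_\alpha(s) > c > 0$. Apply Proposition \ref{combined} over the ground field $k_s$. It gives a chart $\Spec A$ and a map $g: A_s \to k_s\langle T \rangle$ with $\|g^*\alpha\| > c$.

Fix a lift of $\alpha$ to affine $N$-space over $S$. Choose $B > 1$ strictly larger than $\|g(Y)\|$, and strictly larger than the absolute values at $s$ of the coefficients of this lift and of the presentation. Take $\eta_0$ and $C$ from Lemma \ref{newton}. Choose $\eta \leq \eta_0$ so small that, on the ball $\|y\| \leq B$, a change of $y$ by at most $C\eta$ changes $y^*\alpha$ by less than $c$. By subsection \ref{newton_subsection}, the same $\eta$ works at all points of $S^\an$ where the coefficients are bounded by $B$.

Approximate $g(Y)$ by a tuple $y \in \overline\kappa[T]^N$ satisfying
$$
\|y\| < B, \qquad \|P(y)\| < \eta, \qquad \|y^*\alpha\| > c.
$$
By subsection \ref{constants}, we may assume that the coefficients of $y$ come from $\mathcal O(S)$. These three inequalities and the bounds on the coefficients are strict, and they involve finitely many functions on $S$. So they persist at all points $s_1$ near $s$.

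At such a point, Lemma \ref{newton} gives a map $g_1: A_{s_1} \to k_{s_1}\langle T \rangle$ with $\|g_1^*\alpha\| > c$. Lemma \ref{schwarz} then gives $N_\alpha(s_1) > c$. This proves Theorem \ref{continuity}. \qed

\section{Log discrepancies} \label{discrepancy_section}

\subsection{First properties}

We use the notation of Theorem \ref{discrepancy}. Put $K = k_0(Z)$, and give $k_0$ the trivial absolute value. A valuation $v \in {\rm Val}_Z$ defines the point $|\cdot| = e^{-v}$ of $Z^\an$. Since $\Omega^n_{K/k_0}$ has dimension one, only expressions with a single term matter in Definition \ref{seminorm_defn}. Hence
\begin{equation} \label{A_is_norm}
\|\omega\|_v = e^{-A_Z(v)}.
\end{equation}

Cover $Z$ by finitely many affine open sets on which $\Omega^n_Z$ is trivial. The valuations centered in one of them form a closed subset of ${\rm Val}_Z$, on which $A_Z$ is a supremum of continuous functions. So $A_Z$ is lower semicontinuous.

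Let $E$ be a prime divisor on a normal variety birational over $Z$. A form $dt_1/t_1 \wedge \cdots \wedge dt_n/t_n$ has at most a simple pole along $E$. It has exactly a simple pole when $t$ is a system of \'etale coordinates at the generic point of $E$ in which $t_1$ is an equation for $E$. Thus $A_Z(\lambda\,{\rm ord}_E) = \lambda(1 + {\rm ord}_E\,\omega)$ for $\lambda > 0$, and this is the log discrepancy.

\subsection{Approximation by divisorial valuations}

To finish the proof of Theorem \ref{discrepancy}, we must show the following: if $A_Z(v) < b$, then every neighborhood of $v$ contains a divisorial valuation $w$ with $A_Z(w) < b$. We may assume that $Z = \Spec k_0[f_1, \dots, f_l]$ is affine, and that $\omega$ generates $\Omega^n_Z$.

Let $k$ be the completed algebraic closure of $k_0(\!(\varpi)\!)$, with $|\varpi| = e^{-1}$, and put $X = Z \otimes_{k_0} k$. For any valued extension $M$ of $k_0$, the tensor product norm on $M \otimes_{k_0} k$ is multiplicative, because $k_0$ is algebraically closed (\cite{Po}, see also \cite{BY}). Explicitly,
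\begin{equation} \label{tensor}
\Big\|\sum_i m_i \otimes e_i\Big\| = \max_i |m_i||e_i|
\end{equation}
whenever the $e_i \in k$ are orthogonal over $k_0$. Taking $M = K$, we obtain a point $x \in X^\an$ over $v$.

Let $L_0$ be an extension of $K$ as in subsection \ref{linear_algebra}. By (\ref{tensor}), a $k_0$-derivation $K \to L_0$ of norm at most one extends to a $k$-derivation of norm at most one from $\kappa(x)$ to the fraction field of $L_0 \otimes_{k_0} k$. Apply Lemma \ref{duality} over $k_0$, and (\ref{easy}) over $k$. We get
$$
\|\omega\|_x \geq \|\omega\|_v > e^{-b}.
$$

The point $x$ lies in the strictly affinoid domain $U = \{|f_i| \leq 1\}$. By Theorem \ref{main}, there are divisorial points $y \in U$, arbitrarily close to $x$, with $\|\omega\|_y > e^{-b}$. Such a point lies over the generic point of $X$, so it restricts to a valuation $w$ of $K$. This valuation is centered on $Z$, since $y \in U$. It is as close to $v$ as we wish, and in particular it is non-trivial. Every expression for $\omega$ over $k_0$ is also one over $k$. Hence $\|\omega\|_w \geq \|\omega\|_y$, and (\ref{A_is_norm}) gives $A_Z(w) < b$.

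It remains to see that $w$ is divisorial. Let $k_1$ be the algebraic closure of $k_0(\varpi)$ in $k$. The field $k_1(Z)$ has transcendence degree $n+1$ over $k_0$, and it is dense in $\HH(y)$. So its value group is $\mathbb Q$, and its residue field has transcendence degree $n$ over $k_0$. Thus Abhyankar's inequality is an equality for $k_1(Z)/k_0$. Both sides of that inequality are additive in towers, so it is an equality for $K/k_0$ as well. The value group of $w$ is a non-zero subgroup of $\mathbb Q$. Therefore the residue field of $w$ has transcendence degree $n-1$, and $w$ is divisorial by Zariski's theorem. \qed

\begin{thebibliography}{Be93}

\bibitem[BY]{BY} I. Ben Yaacov, {\em Tensor products of valued fields}, Bull. London Math. Soc. {\bf 47} (2015).

\bibitem[Be90]{Be90} V. Berkovich, {\em Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. {\bf 33}, Amer. Math. Soc., 1990.

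\bibitem[Be93]{Be93} V. Berkovich, {\em \'Etale cohomology for non-Archimedean analytic spaces}, Publ. Math. IH\'ES {\bf 78} (1993).

\bibitem[BGR]{BGR} S. Bosch, U. G\"untzer, R. Remmert, {\em Non-Archimedean analysis}, Grundlehren Math. Wiss. {\bf 261}, Springer, 1984.

\bibitem[Ca]{Ca} E. Canton, {\em Berkovich log discrepancies in positive characteristic}, Pure Appl. Math. Q. {\bf 16} (2020).

\bibitem[CTT]{CTT} A. Cohen, M. Temkin, D. Trushin, {\em Morphisms of Berkovich curves and the different function}, Adv. Math. {\bf 303} (2016).

\bibitem[DR]{DR} B. Dwork, P. Robba, {\em On ordinary linear $p$-adic differential equations}, Trans. Amer. Math. Soc. {\bf 231} (1977).

\bibitem[El]{El} R. Elkik, {\em Solutions d'\'equations \`a coefficients dans un anneau hens\'elien}, Ann. Sci. \'Ecole Norm. Sup. {\bf 6} (1973).

\bibitem[GR]{GR} O. Gabber, L. Ramero, {\em Almost ring theory}, Lecture Notes in Math. {\bf 1800}, Springer, 2003.

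\bibitem[HK]{HK} A. Huber, S. Kelly, {\em Differential forms in positive characteristic, II: cdh-descent via functorial Riemann--Zariski spaces}, Algebra Number Theory {\bf 12} (2018).

\bibitem[Il]{Il} L. Illusie, {\em Complexe cotangent et d\'eformations I}, Lecture Notes in Math. {\bf 239}, Springer, 1971.

\bibitem[In]{In} A. W. Ingleton, {\em The Hahn--Banach theorem for non-Archimedean valued fields}, Proc. Cambridge Philos. Soc. {\bf 48} (1952).

\bibitem[JM]{JM} M. Jonsson, M. Musta\c{t}\u{a}, {\em Valuations and asymptotic invariants for sequences of ideals}, Ann. Inst. Fourier {\bf 62} (2012).

\bibitem[Ka]{Ka} I. Kaplansky, {\em Modules over Dedekind rings and valuation rings}, Trans. Amer. Math. Soc. {\bf 72} (1952).

\bibitem[KM]{KM} S. Kelly, M. Morrow, {\em $K$-theory of valuation rings}, Compos. Math. {\bf 157} (2021).

\bibitem[KST]{KST} M. Kerz, F. Strunk, G. Tamme, {\em Towards Vorst's conjecture in positive characteristic}, Compos. Math. {\bf 157} (2021).

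\bibitem[KK]{KK} H. Knaf, F.-V. Kuhlmann, {\em Abhyankar places admit local uniformization in any characteristic}, Ann. Sci. \'Ecole Norm. Sup. {\bf 38} (2005).

\bibitem[KS]{KS} M. Kontsevich, Y. Soibelman, {\em Affine structures and non-Archimedean analytic spaces}, in: The unity of mathematics, Progr. Math. {\bf 244}, Birkh\"auser, 2006.

\bibitem[MN]{MN} M. Musta\c{t}\u{a}, J. Nicaise, {\em Weight functions on non-Archimedean analytic spaces and the Kontsevich--Soibelman skeleton}, Algebr. Geom. {\bf 2} (2015).

\bibitem[Po]{Po} J. Poineau, {\em Les espaces de Berkovich sont ang\'eliques}, Bull. Soc. Math. France {\bf 141} (2013).

\bibitem[Te]{Te} M. Temkin, {\em Metrization of differential pluriforms on Berkovich analytic spaces}, in: Nonarchimedean and tropical geometry, Simons Symposia, Springer, 2016.

\end{thebibliography}

\end{document}
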